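# The right nuclei of maximum rank distance codes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal C\subseteq\mathbb F_q^{m\times n}$ be a linear MRD code with minimum distance $d$, where $2\le d\le m\le n$. Lunardon, Trombetti and Zhou proved that its right nucleus is a field when $n<2\max\{d,m-d+2\}$. We show that the exact range is $n<2m$, for every $d$ and $q$. We then determine which matrix algebras are right nuclei of MRD codes with given parameters, whenever $q\ge3$ and $n\le q^m/3$. Finally, for every $q$, $m\ge 3$ and $d$, we show that every finite-dimensional $\mathbb F_q$-algebra is a right nucleus for some $n$.

## 1. Introduction

Throughout, $F=\mathbb F_q$ and $2\le d\le m\le n$. We put
$$k=m-d+1,\qquad r=d-1,\qquad g=kr .$$
Thus $k+r=m$, and $g\ge2$ exactly when $m\ge3$.

An *MRD code* means an $F$-subspace $\mathcal C\subseteq F^{m\times n}$ of dimension $kn$ whose nonzero elements have rank at least $d$. Its *right nucleus*, or right idealiser, is
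$$N_r(\mathcal C)=\{Y\in M_n(F):\mathcal CY\subseteq\mathcal C\}.$$
Algebras are finite-dimensional, associative and unital, and subalgebras contain $1$. We write $J(\cdot)$ for the Jacobson radical and $Z(\cdot)$ for the centraliser in $M_n(F)$. Dimensions are over $F$ unless stated otherwise.

### Previous results

Lunardon, Trombetti and Zhou [1, Theorem 5.4] proved that the nucleus acting on the shorter side is always a field. They proved that $N_r(\mathcal C)$ is a field if $\max\{d,m-d+2\}\ge\lfloor n/2\rfloor+1$, that is, if
$$n<2\max\{d,\,m-d+2\}.\tag{1}$$
They also gave a $2\times4$ code whose right nucleus is not a field. To my knowledge, (1) is still the best general condition. It is the one quoted in [5], and [8] still refers to the hypotheses of [1]. For $m=n$ one has $\dim N_r(\mathcal C)\le n$; see [6].

Nuclei have been computed for particular families, including Gabidulin codes [4] and twisted Gabidulin codes ([1] for $m=n$, and [5] for $m<n$ under conditions on the parameters).

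The preprint [9] studies MRD codes that are linear over quotients of a polynomial ring. It uses their systematic parity operators to decide when they split into field-linear codes. I have seen only excerpts of [9], and Lemma 6 and commutative cases of Proposition 5 below may overlap with it.

### New results

**Theorem 1 (sharp threshold).** Let $q$ be arbitrary and $t=\lfloor n/m\rfloor$.

1. Every nonzero singular matrix $Y$ in the right nucleus of an MRD code satisfies $m\le\operatorname{rk}Y\le n-m$.
2. All MRD codes with parameters $(q,m,n,d)$ have a field as right nucleus if and only if $n<2m$.
3. Every right nucleus $R$ of an MRD code satisfies $\dim R\le tn$ and $J(R)^t=0$. The first bound is attained when $t\mid n$. The exponent $t$ cannot be lowered when $m\mid n$.

Part 2 improves (1) for every $2<d<m$. For example, when $d=m/2+1$, it extends the range from $n\le m+1$ to $n\le 2m-1$.

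The main theorem describes the nuclei on both sides of the threshold.

**Theorem 2 (classification).** For a subalgebra $R\subseteq M_n(F)$, consider the following conditions.

- **(i)** $R=N_r(\mathcal C)$ for an MRD code with parameters $(q,m,n,d)$.
- **(ii)** $R=Z(B_1,\dots,B_g)$ for some $g$ matrices under whose joint action every composition factor of $F^n$ has dimension at least $m$.
- **(iii)** $R$ is the centraliser of some $g$ matrices, and every simple $Z(R)$-module has dimension at least $m$.

Then (i) ⇒ (ii) ⇒ (iii) always. Moreover:

1. If $q\ge3$ and $n\le q^m/3$, then (i) and (ii) are equivalent.
2. If $q\ge2n^2$, or if $m=2$, then all three conditions are equivalent.

Neither hypothesis in part 1 can simply be dropped; see Section 7.

**Corollary 3.** Let $q\ge3$ and $m\ge3$.

1. For every $n\ge m$ and every $e\mid n$, some MRD code has right nucleus isomorphic to $\mathbb F_{q^e}$. If $n<2m$, no other right nuclei occur.
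2. Let $n\le q^m/3$. Let $R\cong\prod_iM_{b_i}(\mathbb F_{q^{e_i}})$ be a semisimple subalgebra of $M_n(F)$ whose $i$-th simple module occurs $a_i$ times in $F^n$. Then $R$ is the right nucleus of an MRD code if and only if $a_ie_i\ge m$ for all $i$.

The existence statement in part 1 overlaps with the computations in [1, 5].

**Theorem 4 (universality).** Let $q$ be arbitrary, $m\ge3$ and $2\le d\le m$. Every $F$-algebra of dimension $\ell\ge1$ is isomorphic to the right nucleus of an MRD code with $n=(4m+6)\ell^2$.

If we ask only for containment in a nucleus, no restriction on the parameters is needed.

**Proposition 5.** A subalgebra $R\subseteq M_n(F)$ is contained in the right nucleus of some MRD code if and only if every simple $Z(R)$-module has dimension at least $m$.

The proofs view an MRD code as a module over a free algebra. The MRD property then depends only on the composition factors. The main work, in Section 3, is to construct many simple MRD modules of each dimension with each possible endomorphism field.

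## 2. MRD codes as modules

A *module* is a finite-dimensional $F$-space $V$ with a $k\times r$ array $A=(A_{ij})$ of linear operators on $V$. Equivalently, it is a module over the free algebra on $g$ generators. Submodules are the common invariant subspaces of the $A_{ij}$, and $\operatorname{End}(V)$ denotes their centraliser. Matrices act on row vectors from the right.

Define
$$\mathcal C_A=\Big\{\Big(x_1,\dots,x_k,\ \sum_ix_iA_{i1},\dots,\sum_ix_iA_{ir}\Big):x_i\in V\Big\}\subseteq V^m .$$
The rank of a word $(v_1,\dots,v_m)$ is the dimension of the span of its entries. After choosing a basis of $V$, we regard the word as the matrix with rows $v_i$. We call $V$, or $A$, *MRD* if every nonzero word of $\mathcal C_A$ has rank at least $d$. This definition makes no assumption on $\dim V$.

**Lemma 6.**

1. $A$ is MRD if and only if the operator $(I_k\mid A)H$ on $V^k$ is invertible for every $H\in F^{m\times k}$ of rank $k$.
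2. If $W$ is a submodule of $V$, then $V$ is MRD if and only if $W$ and $V/W$ are MRD.
3. A nonzero MRD module has dimension at least $m$.
4. The MRD codes in $F^{m\times n}$ are exactly the codes $\mathcal C_A$ with $A$ an MRD array on $V=F^n$. Moreover $N_r(\mathcal C_A)=Z(A)=\operatorname{End}(V)$.

*Proof.* (1) A word $v$ has rank at most $m-k=d-1$ exactly when its entries satisfy $k$ independent linear relations. This means that $vH=0$ for some $H$ of rank $k$. Now write $v=x(I_k\mid A)$ with $x\in V^k$. (This is a block form of Gabidulin's criterion [3].)

(2) The operator in (1) preserves $W^k$. It is invertible exactly when it is invertible on both $W^k$ and $(V/W)^k$.

(3) Let $s=\dim V>0$. A nonzero word has rank greater than $r$. Hence $s>r$, and deleting $r$ columns is injective on $\mathcal C_A$. So $ks\le m(s-r)$, which gives $mr\le(m-k)s=rs$.

(4) In an MRD code, a word whose first $k$ rows vanish has rank at most $r$, and so is zero. Projection onto the first $k$ rows is therefore bijective, and the code has the form $\mathcal C_A$. The converse is clear. Finally, $\mathcal C_AY\subseteq\mathcal C_A$ says that $\sum_ix_iA_{ij}Y=\sum_ix_iYA_{ij}$ for all $x$ and $j$. This says that $Y$ commutes with every $A_{ij}$. ∎

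For an abstract algebra $S$, call $A\in S^{k\times r}$ *MRD* if $(I_k\mid A)H$ is invertible in $M_k(S)$ for every $H$ of rank $k$. For an algebra of operators this agrees with the earlier definition, since the inverse of an invertible operator is a polynomial in it. Homomorphisms take MRD arrays to MRD arrays. Since invertibility can be tested modulo the radical,
$$A\text{ is MRD over }S\iff\text{its image is MRD over }S/J(S).\tag{2}$$

The next lemma uses Gaschütz's counting argument from group theory [10].

**Lemma 7 (lifting).** Suppose that an algebra $E$ can be generated by $g$ elements, and that $\bar E=E/J(E)$ is generated by the entries of an MRD array. Then $E$ is generated by the entries of an MRD array.

*Proof.* Call a subalgebra $D\subseteq E$ *full* if it maps onto $\bar E$. For a generating $g$-tuple $\bar a$ of $\bar E$, let $\phi_D(\bar a)$ be the number of lifts of $\bar a$ that generate $D$. Every lift generates a full subalgebra. So, for each full $D$,
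$$|D\cap J(E)|^g=\sum_{D'\subseteq D,\ D'\text{ full}}\phi_{D'}(\bar a).$$
By induction on $\dim D$, the number $\phi_D(\bar a)$ is independent of $\bar a$.

If $\bar a$ is the image of a generating tuple of $E$, then $\phi_E(\bar a)>0$. Hence every generating $g$-tuple of $\bar E$ lifts to a generating tuple of $E$. Apply this to the given array and use (2). ∎

A simple module has *type* $(a,e)$ if it has dimension $ae$ and endomorphism field $\mathbb F_{q^e}$. By the density theorem, its array generates an algebra isomorphic to $M_a(\mathbb F_{q^e})$. On a direct sum of pairwise non-isomorphic simple modules, the array generates the product of these algebras.

## 3. Simple MRD modules

**Proposition 8.**

1. For every $q$ and every $s\ge m$, there is a simple MRD module $G_s$ of type $(1,s)$.
2. Let $q\ge3$, $m\ge3$ and $s=ae\ge m$. There are at least $q^s/(3s)$ pairwise non-isomorphic simple MRD modules of type $(a,e)$.

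In this section only, we write operators as functions and compose them from right to left. This does not affect invariant subspaces or centralisers. Let $L=\mathbb F_{q^s}$, $\sigma(x)=x^q$ and $N=N_{L/F}$.

### The construction

We use suitably punctured twisted Gabidulin codes of Sheekey [7]. We need the following fact, due to Gow and Quinlan (see [7, Lemma 3]). If $f=\sum_{i=0}^jf_ix^{q^i}\in L[x]$ has $f_j\ne0$ and has $q^j$ roots in $L$, then
$$N(f_0)=(-1)^{sj}N(f_j).\tag{3}$$

**Lemma 9.** Let $L=F(\alpha)$ with $s\ge m$. Let $\tau\in\operatorname{Gal}(L/F)$ have fixed field $K$, and let $\eta\in L$ satisfy $N(\eta)\ne1$. Put
$$T_y(b)=yb-\eta y^q\tau(b)\qquad(y,b\in L).$$
Then $T_1$ is invertible, and there is an MRD array $A$ of $K$-linear operators on $L$ with
$$A_{1j}=T_{\alpha^j}T_1^{-1}\qquad(1\le j\le r).$$

*Proof.* If $T_1(b)=0$ with $b\ne0$, then $\eta=b/\tau(b)$ has norm $1$. So $T_1$ is invertible.

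Since $r+1\le s-k+1$, there is a subspace $U\subseteq L$ of dimension $s-k+1$ containing the independent elements $1,\alpha,\dots,\alpha^r$. Put $P=\prod_{u\in U}(x-u)$. Then $x^{q^s}-x=Q\circ P$ for a monic $q$-polynomial $Q\in L[x]$ of degree $q^{k-1}$.

The polynomial $x^{q^s}-x$ commutes with $P$ under composition. Cancelling $P$ on the right gives $P\circ Q=x^{q^s}-x$, so $Q(L)\subseteq U$. The kernel of $Q$ on $L$ has dimension at most $k-1$. It therefore has dimension exactly $k-1$, and $Q(L)=U$. By (3), the coefficient $p_0$ of $x$ in $Q$ has norm $(-1)^{s(k-1)}$.

Consider the $K$-space
$$\mathcal H=\Big\{\sum_{i=0}^kf_ix^{q^i}:\ f_i\in L,\ f_k=-\eta\,\tau(f_0/p_0)\Big\},$$
which has $F$-dimension $ks$. Suppose a nonzero $f\in\mathcal H$ has a kernel of dimension at least $k$ on $L$. Then $f_k\ne0$, and (3) gives
$$N(f_k)=(-1)^sN(\eta)N(f_0)/N(p_0)=N(\eta)N(f_k),$$
a contradiction.

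Choose $u_1$ with $Q(u_1)=1$, a basis $u_2,\dots,u_k$ of $\ker Q$, and $u_{k+j}$ with $Q(u_{k+j})=\alpha^j$ for $1\le j\le r$. These $m$ elements are independent. So the word $(f(u_1),\dots,f(u_m))$ has rank at least $m-k+1=d$ for every nonzero $f\in\mathcal H$.

These words form an MRD code that is stable under multiplication by $K$. By Lemma 6(4), it equals $\mathcal C_A$ for an array $A$ of $K$-linear operators. Finally, $f=bQ-\eta\tau(b)Q^q$ lies in $\mathcal H$ and gives the word
$$(T_1(b),0,\dots,0,T_\alpha(b),\dots,T_{\alpha^r}(b)).$$
This determines the $A_{1j}$. ∎

### Proof of Proposition 8

Take $\eta=0$ and $\tau=1$ in Lemma 9. All entries of $A$ lie in $L$, and $A_{11}=\alpha$ generates $L$. The module is simple of type $(1,s)$, which proves part 1.

Now let $q,m\ge3$. Since $s\ge 3$, the number $\gamma$ of elements $\alpha$ with $F(\alpha)=L$ satisfies
$$\gamma\ge q^s-\sum_{1\le j\le s/2}q^j\ge q^s-\frac{q^{s-1}}{q-1}\ge\frac56q^s .$$
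It therefore suffices to find at least $\gamma/(2s)$ isomorphism classes. If $a=1$, the modules just constructed give at least $\gamma/s$ classes, distinguished by the minimal polynomial of $A_{11}$. So assume $a\ge2$.

We may also assume $r\ge2$. By Delsarte's theorem [2], the dual of an MRD code of distance $r+1$ is an MRD code of distance $k+1$. Up to permuting rows and changing their signs, the dual of $\mathcal C_A$ is the code of the $r\times k$ array $A'_{ji}=A_{ij}^{\,t}$. Transposition preserves simplicity, type and non-isomorphism. So we may interchange $k$ and $r$, and one of them is at least $2$.

**Set-up.** Take $\tau=\sigma^{-e}$, so that $K=\mathbb F_{q^e}$. Call $c\in K^*$ *admissible* if $N_{K/F}(c)\ne1$. For each admissible $c$, fix $\eta$ with $N_{L/K}(\eta)=c$. We study the module given by Lemma 9 for the pair $(\alpha,c)$. For $i\in\mathbb Z/a$, put
$$\alpha_i=\tau^i(\alpha),\qquad\beta_i=\tau^i(\alpha^q),\qquad\eta_i=\tau^i(\eta).$$
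If $e\ge2$, the $2a$ elements $\alpha_i,\beta_i$ are distinct. If $e=1$, then $\beta_i=\alpha_{i-1}$ and $a=s\ge3$.

For $b\in L$, let $v(b)$ be the column $(\tau^ib)_{i\in\mathbb Z/a}$. By Moore's determinant criterion, if $w_1,\dots,w_l$ are independent over $K$, then any $l$ cyclically consecutive rows of the matrix $(v(w_1),\dots,v(w_l))$ are independent over $L$.

Every $K$-linear operator on $L$ is uniquely of the form $Y=\sum_{j\in\mathbb Z/a}y_j\tau^j$ with $y_j\in L$. Its Dickson matrix $D(Y)=(\tau^i(y_{j-i}))_{i,j}$ satisfies $D(Y)v(b)=v(Yb)$. Thus the map $D$ is conjugate over $L$ to the usual matrix representation in a $K$-basis of $L$.

For $h=h_0+h_1X+h_2X^2\in L[X]$, put
$$M_h=h_0I+h_1D(A_{11})+h_2D(A_{12}).$$
Row $i$ of $M_hD(T_1)=\sum_{l=0}^2h_lD(T_{\alpha^l})$ has $h(\alpha_i)$ in column $i$, has $-\eta_ih(\beta_i)$ in column $i+1$, and is zero elsewhere. This has two consequences.

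First, a row vector $z$ satisfies $zM_h=0$ if and only if
$$z_j\,h(\alpha_j)=z_{j-1}\,\eta_{j-1}\,h(\beta_{j-1})\qquad\text{for all }j\in\mathbb Z/a.\tag{4}$$

Second, as forms in $h_0,h_1,h_2$,
$$\Theta(h):=\det\nolimits_K(h_0+h_1A_{11}+h_2A_{12})=\frac{\Phi_0(h)-c\,\Phi_1(h)}{1-c},\qquad \Phi_j(h):=\prod_{i\in\mathbb Z/a}h(\sigma^j\alpha_i).\tag{5}$$
The form $\Phi_j$ has coefficients in $K$ and depends only on $j$ modulo $e$. Applying $\sigma$ to its coefficients gives $\Phi_{j+1}$. If $e\ge2$, then $\Phi_0$ and $\Phi_1$ are coprime, because they have no linear factor in common.

**Step 1: kernels.** *Let $h^{i,u}=(X-\alpha_i)(X-\beta_{i+u})$. Suppose that $e\ge2$ and $0\le u<a$, or that $e=1$ and $u\in\{0,1\}$. Then the left kernel of $M_{h^{i,u}}$ is spanned by one vector, whose support is exactly $\{i,\dots,i+u\}$.*

Shifting indices, take $i=0$ and write $h=h^{0,u}$. Suppose first that $(e,u)\ne(1,0)$. Then $h(\alpha_j)=0$ only for $j=0$, and $h(\beta_j)=0$ only for $j=u$. Equations (4) for $j=1,\dots,a-1$ determine $z$ from $z_0$. If $z_0\ne0$, they give $z_j\ne0$ for $j\le u$ and $z_j=0$ for $u<j<a$. The equation for $j=0$ then holds, since either $u=a-1$ or $z_{a-1}=0$.

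If $(e,u)=(1,0)$, then $h(\alpha_j)=0$ exactly for $j\in\{0,-1\}$, and $h(\beta_j)=0$ exactly for $j\in\{0,1\}$. The equations for $j=1,\dots,a-2$ give $z_1=\dots=z_{a-2}=0$. The equation for $j=0$ gives $z_{-1}=0$. There is no condition on $z_0$.

**Step 2: $K$-linear endomorphisms.** *A $K$-linear operator $Y$ commuting with $A_{11}$ and $A_{12}$ is a scalar in $K$.*

The matrix $D(Y)$ commutes with every $M_h$, so it preserves each left kernel. Step 1 with $i=u=0$ shows that row $0$ of $D(Y)$ vanishes off the diagonal. Hence $Y$ is multiplication by $y_0$, and $D(Y)=\operatorname{diag}(\tau^iy_0)$. Step 1 with $i=0$ and $u=1$ now gives $y_0=\tau y_0$.

**Step 3: the case $e=1$.** An admissible $c$ exists because $q\ge3$. Here $\Phi_1=\Phi_0$, so $\Theta=\Phi_0$. The characteristic polynomial of $A_{11}$ is therefore the minimal polynomial of $\alpha$ over $F$. It is irreducible, so the module is simple. By Step 2 it has type $(s,1)$. Varying $\alpha$ gives at least $\gamma/s$ classes.

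From now on $e\ge2$. In Steps 4 and 5, $\alpha$ is fixed.

**Step 4: irreducibility over $K$.** *For at most one admissible $c$ is there a $K$-subspace $0\ne W\ne L$ invariant under $A_{11}$ and $A_{12}$.*

Let $w_1,\dots,w_l$ be a $K$-basis of such a subspace, so $0<l<a$. Put $\Omega=(v(w_1),\dots,v(w_l))$. Then $M_h\Omega=\Omega B_h$, where $B_h$ is the matrix of the pencil $h_0+h_1A_{11}+h_2A_{12}$ restricted to $W$. The form $\Psi(h)=\det B_h$ is nonzero, has degree $l$ and divides $\Theta$.

Take $h=h^{i,u}$ with $0\le u<l$, and let $z$ be the kernel vector from Step 1. Its support lies in $l$ consecutive positions, so $z\Omega\ne0$ by Moore's criterion. But $z\Omega B_h=zM_h\Omega=0$. Hence $\Psi$ vanishes at the $al$ points
$$h^{i,u}\qquad(i\in\mathbb Z/a,\ 0\le u<l)$$
of the projective plane. These points are distinct, and they do not depend on $c$.

Suppose that two values $c\ne c'$ give invariant subspaces, of $K$-dimensions $l\le l'<a$. Their forms $\Psi$ and $\Psi'$ have at least $al>ll'$ common zeros. By Bézout's theorem they have a nonconstant common factor. This factor divides both $\Phi_0-c\Phi_1$ and $\Phi_0-c'\Phi_1$. It therefore divides both $\Phi_0$ and $\Phi_1$, a contradiction.

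**Step 5: all endomorphisms.** *For all but at most $e$ admissible values of $c$, the module is simple of type $(a,e)$.*

Discard the possible exceptional value from Step 4. Let $R$ be the algebra of $F$-linear operators commuting with $A_{11}$ and $A_{12}$. It contains $K$, so left and right multiplication make it a module over $K\otimes_FK\cong K^e$. Thus $R=\bigoplus_{j\in\mathbb Z/e}R_j$, where $R_j$ consists of the elements that are $\sigma^j$-semilinear over $K$. By Step 2, $R_0=K$.

Suppose $0\ne Y\in R_j$ with $j\ne0$. The kernel of $Y$ is an invariant $K$-subspace, so $Y$ is bijective. The matrices of $A_{11},A_{12}$ in a $K$-basis, and in the image of that basis under $Y$, differ by $\sigma^j$. So $\sigma^j$ fixes the coefficients of $\Theta$, that is,
$$\frac{\Phi_0-c\,\Phi_1}{1-c}=\frac{\Phi_j-\sigma^j(c)\,\Phi_{j+1}}{1-\sigma^j(c)}.\tag{6}$$

If $e=2$, comparing coefficients of $\Phi_0$ gives $c^{q+1}=1$. This contradicts admissibility.

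If $e\ge3$, evaluate (6) at $h=(X-\sigma^j\alpha)(X-\sigma^{j+1}\alpha)$. The right side vanishes, so $\Phi_0(h)=c\,\Phi_1(h)$. Since $\{j,j+1\}\ne\{0,1\}$ in $\mathbb Z/e$, the values $\Phi_0(h)$ and $\Phi_1(h)$ are not both zero. So (6) holds for at most one $c$ for each $j\ne0$.

After discarding at most $e$ values in total, we have $R=K$. All entries of $A$ are $K$-linear, so the module has endomorphism algebra $K$. Its socle is a nonzero submodule stable under $K$, and hence is all of $L$ by Step 4. A semisimple module whose endomorphism algebra is a field is simple.

**Step 6: counting.** The number of admissible values of $c$ is
$$(q-2)(1+q+\dots+q^{e-1})\ge3e-2\ge2e.$$
So for each $\alpha$, at least half of them give a simple module of type $(a,e)$. By averaging, some fixed $c$ does so for at least $\gamma/2$ elements $\alpha$.

Fix this $c$, and let $P_\alpha=\prod_i(X-\alpha_i)\in K[X]$. By (5), the characteristic polynomial of $A_{11}$ over $K$ is
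$$\chi_\alpha=\frac{P_\alpha-c\,\sigma(P_\alpha)}{1-c}.$$
The additive map $z\mapsto z-cz^q$ is injective on $K$, because $N_{K/F}(c)\ne1$. So $\chi_\alpha$ determines $P_\alpha$, which leaves $a$ possibilities for $\alpha$.

An isomorphism between two of these simple modules normalises their endomorphism field $K$, so it is semilinear over $K$. The isomorphism class therefore determines $\chi_\alpha$ up to at most $e$ Galois conjugates. Each class thus comes from at most $ae=s$ elements $\alpha$, and there are at least $\gamma/(2s)$ classes. ∎

## 4. Proofs of Theorem 1 and Proposition 5

**Proof of Theorem 1.** Let $V=F^n$ be the module of the code, and let $R=\operatorname{End}(V)$. By Lemma 6, every nonzero subquotient of $V$ has dimension at least $m$. In particular, $V$ has length at most $t$.

(1) The kernel and the image of $Y$ are nonzero submodules. Both therefore have dimension at least $m$.

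(2) If $n<2m$, part 1 shows that $R$ is a finite division ring, and hence a field. If $n\ge2m$, then $G_m\oplus G_{n-m}$ is an MRD module with a nontrivial idempotent endomorphism.

(3) Let the distinct composition factors of $V$ have types $(a_i,e_i)$ and multiplicities $\mu_i$. Then $\mu_i\le t$. The function $\dim\operatorname{Hom}(\cdot,\cdot)$ is subadditive on short exact sequences in each variable. Hence
$$\dim R\le\sum_i\mu_i^2e_i\le t\sum_i\mu_ia_ie_i=tn .$$
If $t\mid n$, equality holds for $G_{n/t}^{\oplus t}$, whose endomorphism algebra is $M_t(\mathbb F_{q^{n/t}})$.

The submodules $V\supseteq VJ(R)\supseteq VJ(R)^2\supseteq\cdots$ decrease strictly until they reach $0$. Hence $J(R)^t=0$.

For sharpness, let $n=tm$. Let $E=F[X]/(p^t)$ act on itself, where $p$ is irreducible of degree $m$. The array of $G_m$ generates $E/J(E)\cong\mathbb F_{q^m}$. By Lemma 7, some MRD array generates $E$. Its centraliser is $Z(E)=E$, and $J(E)^{t-1}\ne0$. ∎

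**Proof of Proposition 5.** Put $S=Z(R)$. By Lemma 6(4), $R$ lies in a right nucleus exactly when $S$ has an MRD array. Such an array makes every simple $S$-module an MRD module, which has dimension at least $m$ by Lemma 6(3).

Conversely, let $S/J(S)=\prod_iM_{a_i}(\mathbb F_{q^{e_i}})$ with every $a_ie_i\ge m$. The $i$-th factor contains the field $\mathbb F_{q^{a_ie_i}}$, which has an MRD array by Proposition 8(1). Combine these arrays and lift them to $S$. The lift is MRD by (2). ∎

## 5. Proof of the classification

**Lemma 10.** Let $q,m\ge3$. Let $\bar E=\prod_iM_{a_i}(\mathbb F_{q^{e_i}})$, where every $a_ie_i\ge m$ and $\sum_ia_ie_i\le q^m/3$. Then $\bar E$ is generated by the entries of an MRD array.

*Proof.* A pair $(a,e)$ with $ae=s\ge m$ occurs at most $q^m/(3s)\le q^s/(3s)$ times among the $(a_i,e_i)$. By Proposition 8, we can choose pairwise non-isomorphic simple MRD modules $V_i$ of types $(a_i,e_i)$. The array on $\bigoplus_iV_i$ is MRD. By the density theorem, it generates an algebra isomorphic to $\bar E$. ∎

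We now prove Theorem 2. Recall that every simple module of an algebra occurs as a composition factor of any faithful finite-dimensional module.

**(i) ⇒ (ii).** This follows from Lemma 6(2)–(4).

**(ii) ⇒ (iii).** The $B_l$ lie in $Z(R)$. Each simple $Z(R)$-module is therefore a nonzero subquotient of $F^n$ for the action of the $B_l$. So it has dimension at least $m$.

**The case $m=2$.** Here $g=1$. Assume (iii), with $R=Z(B)$. The double centraliser theorem for a single matrix gives $Z(R)=F[B]$. By (iii), $B$ has no eigenvalue in $F$. Hence $\{(x,xB):x\in F^n\}$ is an MRD code, and its right nucleus is $R$.

From now on $m\ge3$.

**(ii) ⇒ (i) when $q\ge3$ and $n\le q^m/3$.** Let $E$ be the algebra generated by $B_1,\dots,B_g$, and write $E/J(E)=\prod_iM_{a_i}(\mathbb F_{q^{e_i}})$. Every simple $E$-module is a composition factor of $F^n$. So $a_ie_i\ge m$ for all $i$, and $\sum_ia_ie_i\le n$. By Lemmas 10 and 7, $E$ is generated by the entries of an MRD array $A$. Then
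$$N_r(\mathcal C_A)=Z(A)=Z(E)=R .$$

**(iii) ⇒ (ii) when $q\ge2n^2$.** This will finish the proof, because $q\ge2n^2$ implies $q\ge3$ and $n\le q^m/3$. We use the fact that a nonzero polynomial over $\bar F$ of total degree less than $q$ cannot vanish at every $F$-point.

Put $S=Z(R)$ and $\rho=n^2-\dim R$. For $B=(B_1,\dots,B_g)\in S^g$, the linear map $Y\mapsto(YB_l-B_lY)_l$ on $M_n(F)$ has rank at most $\rho$. Equality holds exactly when $Z(B)=R$, and by (iii) this happens for some $B\in S^g$. So some $\rho\times\rho$ minor $\Delta(B)$ is a nonzero polynomial on $S^g$. It has degree less than $n^2$, and
$$\Delta(B)\ne0\ \Longrightarrow\ Z(B)=R .$$

Let $V_i$ be the distinct simple $S$-modules, with endomorphism fields $K_i$. Then $\sum_i\dim V_i\le n$. We have $V_i\otimes_F\bar F=\bigoplus_\iota V_{i,\iota}$, where $\iota$ runs over the $F$-embeddings $K_i\to\bar F$. For each $i$, the group $\operatorname{Gal}(\bar F/F)$ permutes these summands transitively. The map
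$$S\otimes_F\bar F\longrightarrow\prod_{i,\iota}\operatorname{End}_{\bar F}(V_{i,\iota})\tag{7}$$
is surjective, by the Wedderburn decomposition of $S/J(S)$.

Consider the discriminant of the characteristic polynomial of $B_1$ on $\bigoplus_iV_i$. It is a polynomial on $S$ of degree at most $n(n-1)$, and it is nonzero by (7). Its product with $\Delta$ has degree less than $2n^2$. So we can choose $B\in S^g$ such that $\Delta(B)\ne0$ and $B_1$ has distinct eigenvalues on $\bigoplus_iV_i$.

Fix an eigenbasis of $B_1$ in each $V_{i,\iota}$. Now vary only $B_2$, which exists because $g\ge2$. Each off-diagonal entry of $B_2$ on each $V_{i,\iota}$ is a nonzero linear form in $B_2$, by (7). There are at most $n(n-1)$ such entries. Also, $\Delta$ is still a nonzero polynomial in $B_2$. So we can choose $B_2\in S$ for which $\Delta(B)$ and all these entries are nonzero.

Let $0\ne W\subseteq V_i$ be invariant under $B_1$ and $B_2$. Then $W\otimes\bar F$ is spanned by some of the chosen eigenvectors. Applying $B_2$ to one of them shows that $W\otimes\bar F$ contains a whole summand $V_{i,\iota}$. By Galois invariance it contains all the summands, so $W=V_i$.

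Each $V_i$ is therefore simple under $B$. The composition factors of $F^n$ under $B$ are thus the $V_i$, which have dimension at least $m$. Since $Z(B)=R$, condition (ii) holds. ∎

**Proof of Corollary 3.** For part 1, use a simple MRD module of type $(n/e,e)$ from Proposition 8. If $n<2m$, every right nucleus is a field over which $F^n$ is a vector space, so its degree divides $n$.

For part 2, we have $Z(R)\cong\prod_iM_{a_i}(\mathbb F_{q^{e_i}})$ and $Z(Z(R))=R$. Necessity follows from (i) ⇒ (iii). For sufficiency, Lemma 10 gives an MRD array generating $Z(R)$, and its centraliser is $R$. ∎

## 6. Proof of universality

We adapt the classical technique of realising algebras as endomorphism algebras by means of extensions; compare Brenner [11] and Ringel [12]. In this section we index arrays by $l=1,\dots,g$. Recall that $g\ge2$.

Let $(M,A)$ and $(M',A')$ be MRD modules. Let $\mathcal L$ be the space of all $F$-linear maps $M\to M'$, and define
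$$\delta:\mathcal L\to\mathcal L^g,\qquad\delta(U)=(A_lU-UA'_l)_l .$$
The kernel of $\delta$ is the space of module homomorphisms. Its cokernel has dimension at least $(g-1)\dim M\dim M'$.

For $\xi\in\mathcal L^g$, the matrices
$$\begin{pmatrix}A_l&\xi_l\\0&A'_l\end{pmatrix}$$
define a module with submodule $M'$ and quotient $M$. It is MRD by Lemma 6(2). The extension splits exactly when $\xi\in\operatorname{im}\delta$.

**Step 1: two modules with endomorphism algebra $F$.** For $s\ge m$, take a non-split extension $X_s$ with submodule $G_{s+1}$ and quotient $G_s$. Its only nonzero proper submodule is $G_{s+1}$.

A nonzero singular endomorphism of $X_s$ would have $G_{s+1}$ as both kernel and image. This is impossible, because $\dim X_s=2s+1$. So $\operatorname{End}(X_s)$ is a field. It acts on both $G_{s+1}$ and $G_s$, so its degree divides both $s+1$ and $s$. Hence $\operatorname{End}(X_s)=F$.

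Now take $M=X_m$ and $M'=X_{m+2}$. They have no common composition factor, so there are no nonzero homomorphisms between them in either direction. Choose $\xi^0,\dots,\xi^3\in\mathcal L^g$ that are independent modulo $\operatorname{im}\delta$.

**Step 2: the given algebra as a centraliser.** Let $R$ be an algebra of dimension $\ell$. Let $\lambda_1,\dots,\lambda_\ell\in M_\ell(F)$ be the matrices of left multiplication by the elements of a basis. Their centraliser consists of the right multiplications. It is isomorphic to $R$, since matrices act on the right.

Let $\Gamma$ be the nilpotent Jordan block of size $\ell$. Define matrices of size $\ell^2$ by
$$P_0=I,\qquad P_1=\Gamma\otimes I_\ell,\qquad P_2=\Gamma^t\otimes I_\ell,\qquad P_3=\operatorname{diag}(\lambda_1,\dots,\lambda_\ell).$$
The matrices $\Gamma$ and $\Gamma^t$ generate $M_\ell(F)$. So a matrix commuting with $P_1$ and $P_2$ has the form $I_\ell\otimes Y$. It commutes with $P_3$ exactly when $Y$ commutes with every $\lambda_i$. The centraliser of $P_0,\dots,P_3$ is therefore isomorphic to $R$.

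**Step 3: the code.** On $V=(F^{\ell^2}\otimes M)\oplus(F^{\ell^2}\otimes M')$, take the array
$$\begin{pmatrix}I\otimes A_l&\sum_{u=0}^3P_u\otimes\xi^u_l\\[2pt]0&I\otimes A'_l\end{pmatrix}\qquad(1\le l\le g).$$
This module is MRD by Lemma 6(2). Its dimension is $(4m+6)\ell^2$.

By Step 1, every endomorphism of $V$ has the form
$$\begin{pmatrix}X\otimes I&U\\0&Y\otimes I\end{pmatrix},$$
where $X,Y\in M_{\ell^2}(F)$ and $U$ has blocks $U_{ij}\in\mathcal L$. Such a matrix commutes with the array exactly when
$$\sum_{u=0}^3(XP_u-P_uY)_{ij}\,\xi^u=\delta(U_{ij})\qquad\text{for all }i,j .$$
By the choice of the $\xi^u$, this means that $XP_u=P_uY$ for all $u$ and $\delta(U_{ij})=0$ for all $i,j$.

The second condition gives $U=0$, since there is no nonzero homomorphism $M\to M'$. Since $P_0=I$, the first says that $X=Y$ and that $X$ centralises the $P_u$. Hence $\operatorname{End}(V)\cong R$, and Theorem 4 follows from Lemma 6(4). ∎

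## 7. The hypotheses

**Theorem 2(1) fails for $q=2$.** Take $m=n=d=3$, so $g=2$. Every semifield of order $8$ is a field [13]. So every MRD code with these parameters has right nucleus isomorphic to $\mathbb F_8$. But the scalar algebra $\mathbb F_2$ satisfies (ii), since two matrices generate $M_3(\mathbb F_2)$.

**Some bound on $n$ is necessary in Theorem 2(1).** Fix any $q$ and $m\ge3$. Let $\nu$ be the number of Galois orbits of $k\times r$ arrays over $\mathbb F_{q^m}$ whose entries generate that field. Representatives of these orbits give $\nu$ pairwise non-isomorphic simple modules of dimension $m$. Their direct sum has dimension $n=m\nu\le q^{mg}$. Its endomorphism algebra $R=(\mathbb F_{q^m})^\nu$ satisfies (ii).

Suppose that $R=Z(A)$ for an array $A$. The entries of $A$ lie in $Z(R)=R$. Its $\nu$ components must each generate $\mathbb F_{q^m}$ and must be pairwise non-conjugate, since otherwise $Z(A)$ would be larger than $R$. They therefore represent every orbit, including that of $(\alpha,0,\dots,0)$ with $F(\alpha)=\mathbb F_{q^m}$. An array with a zero entry has a nonzero word of rank at most $r$. So $A$ is not MRD, and $R$ fails (i).

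**Theorem 4 fails for $m=2$.** In that case a right nucleus is the centraliser of one non-scalar matrix. It contains that matrix, so it is never $F$.

For $m\ge3$, this paper does not give the full list of right nuclei at a prescribed $n$ when $q=2$ or $n>q^m/3$. Theorems 1 and 4, Proposition 5, and the necessity of (ii) and (iii) hold without these restrictions.
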